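\documentclass[pre,twocolumn,10pt,aps]{revtex4-1}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\C}[1]{{\mathcal{#1}}}
\newcommand{\lr}[1]{{\left\langle {#1}\right\rangle}}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}

\title{Exact and optimal local measurement of the quantum Hamiltonian of mean force}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Hamiltonian of mean force of a strongly coupled quantum system can be measured on the system alone, up to a
constant, if system and bath are kept in equilibrium during an infinitely slow process. We show that no such process
is needed. Starting from one equilibrium state, a bath-independent ramp combined with a weak measurement of the
system yields the Hamiltonian of mean force for any other value of the control parameter. The underlying identity is
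exact for every bath and coupling strength, and its finite-time error is exponentially small, uniformly in the bath.
For bounded coupling, the free energy difference follows even from a single projective measurement per run, with the
smallest possible number of runs. We prove that the minimal duration of a run with bounded output and bias $\epsilon$
scales as $(\hbar\beta/\pi)\ln\ln(1/\epsilon)$. We also show how to measure the remaining constant.
\end{abstract}

\maketitle

\section{Introductory Review}
\label{sec intro}

We first recall the role of the Hamiltonian of mean force (HMF) in strong coupling thermodynamics and what is known
about measuring it. Consider a finite-dimensional quantum system and a bath with Hamiltonian
$H_{SB}(\lambda) = H_S(\lambda) + V_{SB} + H_B$, where $\lambda$ is a control parameter. Unless stated otherwise, we
only require that $H_{SB}(\lambda)$ is self-adjoint and that the partition functions
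$\C Z_{SB}(\lambda) = \tr\{e^{-\beta H_{SB}(\lambda)}\}$ and $\C Z_B = \tr_B\{e^{-\beta H_B}\}$ are finite
($\beta = 1/T$, $\hbar\equiv k_B\equiv 1$). The HMF and its partition function are defined
by~\cite{Kirkwood,Jarzynski2004,CTH2009}
\begin{equation}\label{eq HMF}
 e^{-\beta H_S^*(\lambda)} \equiv \frac{\tr_B\{e^{-\beta H_{SB}(\lambda)}\}}{\C Z_B}, \quad
 \C Z_S^*(\lambda) \equiv \frac{\C Z_{SB}(\lambda)}{\C Z_B},
\end{equation}
and $\C F_S^* = -T\ln\C Z_S^*$ is the equilibrium free energy. For a process that starts in the global Gibbs state,
the second law reads $W\ge\Delta F_S^*$, where $W$ is the work and
$F_S^* = \tr_S\{\rho_S(H_S^* + T\ln\rho_S)\}$ is the nonequilibrium free energy~\cite{Seifert2016,SE2019}. Both $W$
and the reduced state $\rho_S$ follow from tomography of the system. Whether the second law can be tested locally
therefore depends on whether the HMF can be measured locally.

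Talkner and H\"anggi (T\&H) stressed that the reduced equilibrium state does not determine
$\C Z_S^*$~\cite{TH2016,TH2020}. Strasberg and Esposito (S\&E) answered that isothermal processes involve only ratios
of partition functions~\cite{SE2020}. To state the resulting task, fix two values $\lambda_0,\lambda_1$ and write
$H_j \equiv H_{SB}(\lambda_j)$ and $\pi_j \equiv e^{-\beta H_j}/\C Z_{SB}(\lambda_j)$. The difference
\begin{equation}
 X \equiv H_1 - H_0 = H_S(\lambda_1) - H_S(\lambda_0)
\end{equation}
is a known system operator. After shifting $H_S(\lambda_1)$ by a known constant, its smallest eigenvalue is zero, and
we call its largest eigenvalue $\kappa>0$. What has to be measured is the state $\tr_B\{\pi_1\}$ and the ratio
\begin{equation}\label{eq ratio}
 r \equiv \frac{\C Z_S^*(\lambda_1)}{\C Z_S^*(\lambda_0)} = e^{-\beta\Delta\C F_S^*} \in [e^{-\beta\kappa},1].
\end{equation}

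Classically, the single equilibrium state $\pi_0$ suffices. The ratio follows from Zwanzig's formula
$r = \tr\{e^{-\beta X}\pi_0\}$~\cite{Zwanzig} or from the Jarzynski equality~\cite{Jarzynski1997,Jarzynski2004}, and
the state follows by reweighting trajectories~\cite{HummerSzabo}. Quantum mechanically, Zwanzig's formula degrades to
the Golden--Thompson inequality $r\le\tr\{e^{-\beta X}\pi_0\}$~\cite{Golden,Thompson}, and the Jarzynski equality
refers to two measurements of the \emph{global} energy~\cite{CTH2009}. S\&E therefore used an adiabatic process. It
takes infinite time and needs a superbath to keep system and bath in equilibrium at all intermediate
$\lambda$~\cite{SE2020}.

Other approaches remove only part of this difficulty. Ramsey interferometry with an ancilla gives the characteristic
function of work~\cite{Dorner,Mazzola}, also at strong coupling~\cite{Campisi2013}. However, $r$ is the value of that
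function at the imaginary argument $i\beta$, and we know of no bath-independent error bound for this continuation.
Integrating a continuously measured power does not give the Jarzynski equality in general~\cite{Venkatesh}. Beyer and
Strunz derived an operational fluctuation theorem for unknown Hamiltonians, but it is an inequality and only bounds
the free energy difference~\cite{BeyerStrunz}. Gonz\'alez, Chakraborty and Rivas obtained a locally measurable theory
by choosing another normalization of the HMF, whose free energy differences are no longer those in
Eq.~(\ref{eq ratio})~\cite{Gonzalez}. Finally, quantum belief propagation~\cite{Hastings} and algorithms based on
fluctuation theorems~\cite{Holmes} convert $\pi_0$ into $\pi_1$, but they use control over the global dynamics.

Here we solve the quantum problem with copies of $\pi_0$, knowledge of $X$ and $\beta$, and operations on the system
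alone. Section~\ref{sec main} derives an exact identity and turns it into two measurement schemes.
Section~\ref{sec cost} determines the minimal number and the minimal duration of the runs. Section~\ref{sec TH} shows
how to measure the constant that Ref.~\cite{SE2020} leaves open.

\section{Exact local measurability of the Hamiltonian of mean force}
\label{sec main}

The idea is to take an ordinary ramp from $H_0$ to $H_1$ and to shift it by $\beta/2$ in imaginary time. The shifted
ramp is not Hermitian, but its non-Hermitian part acts on the system only and can be produced by a measurement.

We call a function $g(z)$ \emph{admissible} if it is continuous on the strip $-\beta/2\le\mathrm{Im}\,z\le0$,
holomorphic in the interior, real on the real axis, and obeys $|g(t+iy) - \theta(t)|\le Ce^{-c|t|}$ throughout the
strip for some $C,c>0$. Here, $\theta$ is the step function. We define real functions $a$ and $\gamma$ by
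\begin{equation}\label{eq G}
 G(t) \equiv g(t - i\beta/2) = a(t) - \frac{i}{2}\gamma(t),
\end{equation}
and we denote by $U(t,t')$ the propagator generated by $H_0 + G(t)X$. Our central result is that, for every
admissible $g$ and every bath, the norm limit
\begin{equation}\label{eq K}
 K \equiv \lim_{t\to\infty} e^{iH_1t}\,U(t,-t)\,e^{iH_0t}
\end{equation}
exists and satisfies
\begin{equation}\label{eq main}
 K\pi_0K^\dagger = e^{-\beta\Delta\C F_S^*}\,\pi_1.
\end{equation}
The exponentials in Eq.~(\ref{eq K}) only ensure convergence. They commute with $\pi_1$ and $\pi_0$, respectively,
and need not be implemented.

To prove Eq.~(\ref{eq main}), let $U_z$ be the propagator of $H_0 + g(t+z)X$ for $z$ in the strip, and let
$\Omega(z)$ be the limit~(\ref{eq K}) with $U$ replaced by $U_z$. We use the interaction picture of $H_0$ for $t<0$
and that of $H_1$ for $t>0$. With $X_j(t)\equiv e^{iH_jt}Xe^{-iH_jt}$ and time ordering $\C T$, this gives
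\begin{equation}\label{eq Dyson}
 \begin{split}
 \Omega(z) =&~ \C T\exp\left\{-i\int_0^\infty dt\,[g(t+z)-1]X_1(t)\right\} \\
 &\times \C T\exp\left\{-i\int_{-\infty}^0 dt\,g(t+z)X_0(t)\right\}.
 \end{split}
\end{equation}
Since $\|X_j(t)\| = \kappa$ and $g$ is admissible, both Dyson series converge in norm, locally uniformly in $z$.
Hence, $\Omega(z)$ exists, is continuous on the strip and holomorphic inside, and is unitary for real $z$.

For real $z$, the ramp is merely translated in time: $U_z(t,t') = U_0(t+z,t'+z)$. Inserting this into the definition
of $\Omega(z)$ yields
\begin{equation}\label{eq covariance}
 \Omega(z)\,e^{-iH_0z} = e^{-iH_1z}\,\Omega(0).
\end{equation}
Because $H_0$ and $H_1$ are bounded from below, all matrix elements of both sides are continuous on the strip and
holomorphic inside. They agree on the real axis and thus, by the Schwarz reflection principle, on the entire strip.
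At $z=-i\beta/2$ we obtain
\begin{equation}
 Ke^{-\beta H_0/2} = e^{-\beta H_1/2}\,\Omega(0).
\end{equation}
Multiplying each side by its adjoint from the right removes the unitary $\Omega(0)$. This leaves
$Ke^{-\beta H_0}K^\dagger = e^{-\beta H_1}$, which is Eq.~(\ref{eq main}).

We now describe the experiment. Prepare $\pi_0$, drive the system with $H_S(\lambda_0) + a(t)X$, and monitor it with
a detector whose jump operator is $\sqrt{\gamma(t)X}$. As long as the detector does not click, the unnormalized state
evolves with $H_0 + a(t)X - i\gamma(t)X/2$~\cite{WisemanMilburn}, that is, with $U$. At times when $\gamma(t)<0$, we
use the jump operator $\sqrt{|\gamma(t)|(\kappa - X)}$ instead. This changes the no-click evolution by a known scalar
factor, which we compensate by giving the runs without click a known weight. That weight is at most
\begin{equation}\label{eq M}
 M \equiv \exp\left[\kappa\int_{-\infty}^\infty dt\,\max\{-\gamma(t),0\}\right].
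\end{equation}
If the experiment lasts from $t_i\le0$ to $t_f\ge0$, the weighted no-click state is
$\sigma_{SB} = U(t_f,t_i)\pi_0U^\dagger(t_f,t_i)$. In Appendix~\ref{app truncation} we show that
\begin{equation}\label{eq truncation}
 \|\sigma_{SB} - r\pi_1\|_1 \le 2M\kappa\int_{t\notin[t_i,t_f]}dt\,|G(t)-\theta(t)|.
\end{equation}
Neither $H_B$ nor $V_{SB}$ enters the protocol or this bound.

A convenient admissible function is $g(z) = 1/(1+e^{-\pi z/\beta})$, for which
\begin{equation}\label{eq sech}
 a(t) = \frac{1}{1+e^{-2\pi t/\beta}}, \quad \gamma(t) = \frac{1}{\cosh(\pi t/\beta)}.
\end{equation}
Here $M=1$, so no weight is needed, and $|G(t)-\theta(t)|\le e^{-\pi|t|/\beta}$. For a run of duration $\tau$
centered at $t=0$, tracing out the bath in Eq.~(\ref{eq truncation}) gives
\begin{equation}\label{eq local HMF}
 \left\|\sigma_S - \frac{e^{-\beta H_S^*(\lambda_1)}}{\C Z_S^*(\lambda_0)}\right\|_1
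 \le \frac{4\beta\kappa}{\pi}\,e^{-\pi\tau/2\beta},
\end{equation}
where $\sigma_S = \tr_B\{\sigma_{SB}\}$. Up to this error, the probability of no click is
$e^{-\beta\Delta\C F_S^*}$, and the runs without click end in the new equilibrium state, including all its
correlations with the bath. Tomography of the system then yields
$-T\ln\sigma_S \to H_S^*(\lambda_1) - \C F_S^*(\lambda_0)$. Since $\lambda_1$ is arbitrary, one equilibrium state
determines the HMF of \emph{all} system Hamiltonians up to one common constant. The bath may be small or gapped and
need not relax at all. To see the connection with classical results, restore $\hbar$ and let it vanish at fixed $g$.
The click rate then tends to $\beta\dot gX$, so a trajectory with work $w$ survives with probability $e^{-\beta w}$,
as in the formula of Hummer and Szabo~\cite{HummerSzabo}.

If only the free energy difference is wanted, the continuous measurement can be dropped. Assume for this purpose that
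$V_{SB}$ is bounded, while $H_B$ remains arbitrary, and put
$\Lambda \equiv \|[H_S(\lambda_0)+V_{SB},X]\|$. Start in $\pi_0$ at time $-\tau$ and drive the system \emph{away}
from $H_S(\lambda_1)$ according to
\begin{equation}\label{eq Bose}
 H_S(\lambda_0) - n(t)X, \quad n(t) \equiv \frac{1}{e^{2\pi|t|/\beta}-1}.
\end{equation}
At time $-\delta$, with $0<\delta\le\min\{\tau,\beta/3\}$, measure $X$ projectively and call the outcome $x$. We
prove in Appendix~\ref{app Bose} that
\begin{equation}\label{eq Zwanzig}
 \left|\lr{e^{-\beta x}} - e^{-\beta\Delta\C F_S^*}\right|
 \le \frac{\beta\kappa}{\pi}\,n(\tau) + 2\beta\Lambda\delta.
\end{equation}
For $\tau\to\infty$ and $\delta\to0$, Zwanzig's formula is thus restored in the quantum regime: the
ramp~(\ref{eq Bose}) cancels the excess in the Golden--Thompson inequality to all orders in $X$. For a qubit,
$\Delta\C F_S^*$ is read off from a single population. This does not contradict Ref.~\cite{BeyerStrunz}, which
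concerns a differently defined work variable.

The mathematics behind these results has precedents. Imaginary time shifts by $\pm i\beta/2$ express the
Kubo--Martin--Schwinger condition as a symmetry of the Keldysh action~\cite{Sieberer,Aron}, and complex time contours
are standard in adiabatic theory~\cite{Joye}. Moreover, in the variable $\zeta = e^{2\pi t/\beta}$ the
ramp~(\ref{eq Bose}) gives the equation
$\partial_\zeta\psi = \frac{\beta}{2\pi i}[H_0/\zeta + X/(\zeta-1)]\psi$. For finite matrices, the limit of
Eq.~(\ref{eq Zwanzig}) is a trace of its monodromy relation, known from the theory of Drinfeld's
associator~\cite{Drinfeld}. What is new, to our knowledge, is that the shifted ramp is a local measurement of the HMF
with bath-independent guarantees.

\section{The cost of a local measurement}
\label{sec cost}

We now ask whether another scheme could do better. By a \emph{local protocol} of duration $\tau$ we mean the
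following. An arbitrary apparatus is prepared independently of $\pi_0$. For a time $\tau$, any control may be applied
to system and apparatus while $H_0$ acts. Finally, an observable $Y$ of system and apparatus is measured. This
includes intermediate measurements, feedback and Ramsey interferometry. The protocol may depend on $\beta$ and
$H_S(\lambda)$, but not on the unknown $V_{SB}$ and $H_B$.

Consider first the number $N$ of runs. The output $Y = e^{-\beta x}$ of the projective scheme obeys
$(1-Y)(Y-e^{-\beta\kappa})\ge0$. In the limit of vanishing bias~(\ref{eq Zwanzig}), the sample mean $\hat r$
therefore satisfies
\begin{equation}\label{eq variance}
 \lr{(\hat r-r)^2} \le \frac{(1-r)(r-e^{-\beta\kappa})}{N}.
\end{equation}
The monitored scheme~(\ref{eq sech}) has the somewhat larger variance $r(1-r)/N$.

No estimator that is unbiased for all baths improves on Eq.~(\ref{eq variance}) uniformly, for any value of $r$. This
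remains true for arbitrarily long runs and for an apparatus that is reused coherently between runs. To see it, let
$|x_0\rangle$ and $|x_1\rangle$ be eigenvectors of $X$ with eigenvalues $0$ and $\kappa$, and let the bath be a
single bit with
\begin{equation}
 H_0 = \sum_{b=0,1}\left[J\left(1-|x_b\rangle\langle x_b|\right) + E_b\right]\otimes|b\rangle\langle b|.
\end{equation}
In equilibrium, $b=1$ has probability $q = 1/[1+e^{\beta(E_1-E_0)}]$, and $r = (1-q)r_0 + qr_1$. The ratios $r_b$ at
fixed $b$ do not depend on $q$, and they tend to $r_0=1$ and $r_1 = e^{-\beta\kappa}$ for $J\to\infty$. Local
operations conserve $b$, and $E_b$ contributes only a phase. All data from $N$ runs can therefore be simulated from
$N$ tosses of a coin with bias $q$. The Cram\'er--Rao inequality bounds the variance from below by
\begin{equation}
 \frac{(r_0-r_1)^2q(1-q)}{N} = \frac{(r_0-r)(r-r_1)}{N},
\end{equation}
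which tends to the right hand side of Eq.~(\ref{eq variance}). Allowing for bias does not help asymptotically. The
minimax mean squared error for a coin is $1/[4(1+\sqrt N)^2]$~\cite{HodgesLehmann}, so every estimator has worst-case
mean squared error at least $(1-e^{-\beta\kappa})^2/[4(1+\sqrt N)^2]$, whereas Eq.~(\ref{eq variance}) never exceeds
$(1-e^{-\beta\kappa})^2/4N$. Note that $[H_0,X]=0$ in this example. In the worst case, the quantum problem thus needs
\emph{no more runs} than the classical one.

The duration is different, because the classical measurement can be instantaneous. Consider local protocols with
bounded output and small bias,
\begin{equation}\label{eq task}
 \|Y\|\le M, \quad |\lr{Y} - r|\le\epsilon \text{ for all baths},
\end{equation}
and keep $\beta\kappa$ and $M$ fixed as $\epsilon\to0$. The sample mean of such a protocol reaches precision of order
$\epsilon$ after $O(\epsilon^{-2})$ runs. Equation~(\ref{eq local HMF}) achieves this with
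$\tau\propto\beta\ln(1/\epsilon)$, but much shorter runs are possible. For $0<\alpha<1$, take
\begin{equation}\label{eq fast}
 g(z) = \exp\left[1-\left(1+e^{-2\pi z/\beta}\right)^{\alpha/2}\right].
\end{equation}
We show in Appendix~\ref{app truncation} that this choice uses bounded controls, has a weight $M$ depending only on
$\alpha$ and $\beta\kappa$, and fulfills Eq.~(\ref{eq task}) with
\begin{equation}\label{eq upper}
 \tau = \frac{\beta}{\alpha\pi}\ln\ln\frac{1}{\epsilon} + O(\beta).
\end{equation}
Conversely, we show in Appendix~\ref{app lower} that, for any fixed $M$, every local protocol fulfilling
Eq.~(\ref{eq task}) for a qubit must have
\begin{equation}\label{eq lower}
 \tau \ge [1-o(1)]\,\frac{\beta}{\pi}\ln\ln\frac{1}{\epsilon}.
\end{equation}
Since $\alpha$ can be chosen arbitrarily close to one, the double logarithm and its prefactor $\hbar/\pi k_BT$ are
both sharp. In particular, no local identity with bounded output is exact at finite duration for all baths. The limit
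in Eq.~(\ref{eq K}) is therefore unavoidable.

\section{The remaining criticism of Talkner \& H\"anggi}
\label{sec TH}

In their Comment on Ref.~\cite{SE2020}, T\&H raised two objections that concern measurability~\cite{Comment} (see
Ref.~\cite{Reply} for the Reply):
\begin{itemize}
 \item[A] The undetermined constant depends on the temperature and on globally acting fields. Quantities such as the
 specific heat or the magnetization are therefore lost.
 \item[B] Inferring free energy differences from the Jarzynski equality often needs unrealistically many data.
\end{itemize}
Their further objections to fluctuating thermodynamic potentials are outside our scope.

Regarding Point~A, some convention is indispensable. Moving a bath operator from $H_B$ into $V_{SB}$ changes $\C Z_B$,
but it changes neither $H_{SB}$ nor any experiment on the composite. We fix the splitting by choosing a system state
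$|k\rangle$ and requiring
\begin{equation}\label{eq gauge}
 \langle k|V_{SB}|k\rangle = 0.
\end{equation}
The bare bath is then the bath as it is when the system is held in $|k\rangle$. This can always be arranged by
absorbing $\langle k|V_{SB}|k\rangle$ into $H_B$. Often no redefinition is needed: for $V_{SB} = A_S\otimes B_B$, a
suitable $|k\rangle$ exists whenever $A_S$ has eigenvalues of both signs.

Once Eq.~(\ref{eq gauge}) holds, $\C Z_S^*$ itself is locally measurable. Let $V_{SB}$ be bounded, put
$P = |k\rangle\langle k|$ and $Q = 1-P$, and run either scheme of Sec.~\ref{sec main} with $X = \kappa Q$. The
off-diagonal block of $H_0$ has a finite norm $v\equiv\|QH_0P\|$, and the Cauchy--Schwarz inequality gives
\begin{equation}
 \pm(PH_0Q + QH_0P) \le \frac{2v^2}{\kappa}P + \frac{\kappa}{2}Q.
\end{equation}
Hence, $H_1$ lies between two block diagonal operators. The block $PH_0P = E_k + H_B$, with
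$E_k = \langle k|H_S(\lambda_0)|k\rangle$, has partition function $e^{-\beta E_k}\C Z_B$. By the min-max principle,
that of the block $QH_0Q$ is at most $\C Z_{SB}(\lambda_0)$. Since $\tr\{e^{-\beta H}\}$ decreases with $H$, we find
\begin{equation}\label{eq absolute}
 e^{-2\beta v^2/\kappa}r_\infty \le r \le e^{2\beta v^2/\kappa}r_\infty + e^{-\beta\kappa/2},
\end{equation}
where $r_\infty \equiv e^{-\beta E_k}/\C Z_S^*(\lambda_0)$. Thus, $r\to r_\infty$ for $\kappa\to\infty$. The number
of runs stays bounded in this limit because $r_\infty>0$, and by Eq.~(\ref{eq local HMF}) their duration grows only
like $\ln\kappa$. Together with Eq.~(\ref{eq local HMF}), this determines the HMF~(\ref{eq HMF}) with no free
constant. Repeating the experiment at other temperatures and fields gives the dependence asked for in Point~A,
although we claim no bath-independent error bound for the derivatives.

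Regarding Point~B, our outputs are bounded, so rare events of large weight do not occur. Maximizing
Eq.~(\ref{eq variance}), divided by $r^2$, over $r$ shows that $N = \sinh^2(\beta\kappa/2)/\epsilon^2$ runs always
give a relative root mean square error of at most $\epsilon$. The concern of T\&H remains valid for
$\beta\kappa\gg1$. By Sec.~\ref{sec cost}, however, that cost is already present classically and is shared by all
unbiased local schemes starting from $\pi_0$. If a few intermediate equilibrium states can be prepared, it is avoided
by splitting $X$ into steps of size $T$.

\section{Conclusion}

The quantum HMF can be measured on the system alone, from one equilibrium state, without an adiabatic process and
without knowledge of the bath. Compared with the classical case, the price is not a larger number of runs, but a
minimal duration of order $\hbar/k_BT$ that grows doubly logarithmically with the precision.

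Our results have limits. Each run consumes a copy of the global Gibbs state, and we assumed ideal control and
detection. The projective scheme and the absolute normalization were proved for bounded coupling only, whereas
Eqs.~(\ref{eq main}), (\ref{eq truncation}) and~(\ref{eq local HMF}) hold in general. Finally, Eq.~(\ref{eq main})
concerns equilibrium free energies. It does not provide the quantum fluctuation theorem for the \emph{nonequilibrium}
free energy, which Ref.~\cite{SE2020} noted to be missing.

\begin{thebibliography}{99}
\bibitem{Kirkwood} J. G. Kirkwood, J. Chem. Phys. \textbf{3}, 300 (1935).
\bibitem{Jarzynski2004} C. Jarzynski, J. Stat. Mech. (2004) P09005.
\bibitem{CTH2009} M. Campisi, P. Talkner, and P. H\"anggi, Phys. Rev. Lett. \textbf{102}, 210401 (2009).
\bibitem{Seifert2016} U. Seifert, Phys. Rev. Lett. \textbf{116}, 020601 (2016).
\bibitem{SE2019} P. Strasberg and M. Esposito, Phys. Rev. E \textbf{99}, 012120 (2019).
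\bibitem{TH2016} P. Talkner and P. H\"anggi, Phys. Rev. E \textbf{94}, 022143 (2016).
\bibitem{TH2020} P. Talkner and P. H\"anggi, Rev. Mod. Phys. \textbf{92}, 041002 (2020).
\bibitem{SE2020} P. Strasberg and M. Esposito, Phys. Rev. E \textbf{101}, 050101(R) (2020).
\bibitem{Zwanzig} R. W. Zwanzig, J. Chem. Phys. \textbf{22}, 1420 (1954).
\bibitem{Jarzynski1997} C. Jarzynski, Phys. Rev. Lett. \textbf{78}, 2690 (1997).
\bibitem{HummerSzabo} G. Hummer and A. Szabo, Proc. Natl. Acad. Sci. USA \textbf{98}, 3658 (2001).
\bibitem{Golden} S. Golden, Phys. Rev. \textbf{137}, B1127 (1965).
\bibitem{Thompson} C. J. Thompson, J. Math. Phys. \textbf{6}, 1812 (1965).
\bibitem{Dorner} R. Dorner, S. R. Clark, L. Heaney, R. Fazio, J. Goold, and V. Vedral, Phys. Rev. Lett.
\textbf{110}, 230601 (2013).
\bibitem{Mazzola} L. Mazzola, G. De Chiara, and M. Paternostro, Phys. Rev. Lett. \textbf{110}, 230602 (2013).
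\bibitem{Campisi2013} M. Campisi, R. Blattmann, S. Kohler, D. Zueco, and P. H\"anggi, New J. Phys. \textbf{15},
105028 (2013).
\bibitem{Venkatesh} B. P. Venkatesh, G. Watanabe, and P. Talkner, New J. Phys. \textbf{17}, 075018 (2015).
\bibitem{BeyerStrunz} K. Beyer and W. T. Strunz, arXiv:2408.13417.
\bibitem{Gonzalez} I. Gonz\'alez, S. Chakraborty, and \'A. Rivas, arXiv:2506.02888.
\bibitem{Hastings} M. B. Hastings, Phys. Rev. B \textbf{76}, 201102(R) (2007).
\bibitem{Holmes} Z. Holmes, G. Muraleedharan, R. D. Somma, Y. Suba\c{s}\i, and B. \c{S}ahino\u{g}lu, Quantum
\textbf{6}, 825 (2022).
\bibitem{WisemanMilburn} H. M. Wiseman and G. J. Milburn, \emph{Quantum Measurement and Control} (Cambridge
University Press, 2010).
\bibitem{Sieberer} L. M. Sieberer, A. Chiocchetta, A. Gambassi, U. C. T\"auber, and S. Diehl, Phys. Rev. B
\textbf{92}, 134307 (2015).
\bibitem{Aron} C. Aron, G. Biroli, and L. F. Cugliandolo, SciPost Phys. \textbf{4}, 008 (2018).
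\bibitem{Joye} A. Joye, H. Kunz, and C.-E. Pfister, Ann. Phys. (N.Y.) \textbf{208}, 299 (1991).
\bibitem{Drinfeld} V. G. Drinfeld, Leningrad Math. J. \textbf{2}, 829 (1991).
\bibitem{HodgesLehmann} J. L. Hodges and E. L. Lehmann, Ann. Math. Stat. \textbf{21}, 182 (1950).
\bibitem{Comment} P. Talkner and P. H\"anggi, Phys. Rev. E \textbf{102}, 066101 (2020).
\bibitem{Reply} P. Strasberg and M. Esposito, arXiv:2101.00849.
\bibitem{Hormander} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I} (Springer, 1983),
Theorem 7.3.1.
\end{thebibliography}

\appendix
\begin{widetext}

\section{Derivation of the finite-time bounds~(\ref{eq truncation}) and~(\ref{eq upper})}
\label{app truncation}

Under the evolution $U$, a vector obeys
$\partial_t\|\psi\|^2 = -\gamma(t)\langle\psi|X|\psi\rangle \le \kappa\max\{-\gamma(t),0\}\|\psi\|^2$. The product of
the norms of propagators over disjoint time intervals is therefore at most $\sqrt M$. We split $K = K_+K_wK_-$ with
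$K_w = e^{iH_1t_f}U(t_f,t_i)e^{-iH_0t_i}$ and
\begin{equation}
 K_+ = \C T\exp\left\{-i\int_{t_f}^\infty dt\,[G(t)-1]X_1(t)\right\}, \quad
 K_- = \C T\exp\left\{-i\int_{-\infty}^{t_i}dt\,G(t)X_0(t)\right\}.
\end{equation}
Writing $K - K_w = (K_+-1)K_wK_- + K_w(K_--1)$ and inserting the integral equations for $K_\pm$ gives
\begin{equation}
 \|K-K_w\| \le \sqrt M\,\kappa\int_{t\notin[t_i,t_f]}dt\,|G(t)-\theta(t)|.
\end{equation}
Since $\pi_j$ commutes with $H_j$, Eq.~(\ref{eq main}) implies
\begin{equation}
 \|\sigma_{SB} - r\pi_1\|_1 = \|K_w\pi_0K_w^\dagger - K\pi_0K^\dagger\|_1 \le 2\sqrt M\,\|K-K_w\|,
\end{equation}
which proves Eq.~(\ref{eq truncation}).

Next, consider Eq.~(\ref{eq fast}). On the strip, $\xi = 1+e^{-2\pi z/\beta}$ lies in the closed upper half plane,
and we define $\xi^{\alpha/2}$ with $\arg\xi\in[0,\pi]$. Then $g$ is continuous on the strip, holomorphic inside and
real on the real axis. For $t = \mathrm{Re}\,z\to+\infty$ we have $g-1 = O(e^{-2\pi t/\beta})$. For $t<0$ we use
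$\mathrm{Re}\,\xi^{\alpha/2}\ge|\xi|^{\alpha/2}\cos(\pi\alpha/2)$ and $|\xi|\ge e^{2\pi|t|/\beta}-1$ to obtain
\begin{equation}\label{eq double exp}
 |g(z)| \le \exp\left[1-\cos\left(\frac{\pi\alpha}{2}\right)\left(e^{2\pi|t|/\beta}-1\right)^{\alpha/2}\right].
\end{equation}
Thus, $g$ is admissible. On the lower edge of the strip, $\xi = 1-e^{-2\pi t/\beta}$ is nonnegative for $t\ge0$, so
$\gamma(t)=0$ for $t\ge0$. Together with Eq.~(\ref{eq double exp}), this shows that $|G|\le e$ and
$\ln M\le C_\alpha\beta\kappa$ with a constant $C_\alpha$.

Let $Y$ equal the weight of a run if there was no click, and zero otherwise, so that $\lr{Y} = \tr\{\sigma_{SB}\}$.
The evolution for $t>0$ is unitary and does not change this trace. We may therefore stop the experiment at $t=0$ and
still apply Eq.~(\ref{eq truncation}) with $t_i=-\tau$ and $t_f\to\infty$. Equation~(\ref{eq double exp}) then gives
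\begin{equation}
 |\lr{Y}-r| \le 2M\kappa\int_{-\infty}^{-\tau}dt\,|G(t)|
 \le C'_\alpha M\beta\kappa\,\exp\left(-c_\alpha e^{\alpha\pi\tau/\beta}\right)
\end{equation}
with positive constants $C'_\alpha$ and $c_\alpha$. Solving for $\tau$ yields Eq.~(\ref{eq upper}).

\section{Derivation of the quantum Zwanzig formula~(\ref{eq Zwanzig})}
\label{app Bose}

For $0<\phi<\pi$, the function $g_\phi(z) = 1/(1+e^{-2\phi z/\beta})$ is admissible. With $u = 2\phi t/\beta$,
Eq.~(\ref{eq G}) becomes
\begin{equation}
 G_\phi(t) = \frac{1}{1+e^{i\phi}e^{-u}}, \quad
 \gamma_\phi(t) = \frac{\sin\phi}{\cosh u+\cos\phi} > 0, \quad
 \int_{-\infty}^\infty dt\,\gamma_\phi(t) = \beta.
\end{equation}
All propagators are therefore contractions. We will let $\phi\to\pi$, which concentrates the measurement at $t=0$.
Since $|1+e^{i\phi}e^{-u}|\ge|1-e^{-u}|$, we have
\begin{equation}\label{eq G bound}
 |G_\phi(t)| \le \theta(t) + \frac{\beta}{2\phi|t|}.
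\end{equation}

We split the evolution at $t=\pm\delta$. For $|t|\ge\delta$ and $\phi\to\pi$, $G_\phi-\theta$ converges in $L^1$ to a
real function, namely to $-n(t)$ for $t<0$ and to $n(t)$ for $t>0$. The two outer factors of $K$ thus converge in norm
to unitaries. The earlier one maps $\pi_0$ to the state $\rho$ produced at time $-\delta$ by the
ramp~(\ref{eq Bose}) with $\tau=\infty$. The later one drops out of the trace of Eq.~(\ref{eq main}). Hence,
\begin{equation}\label{eq middle}
 r = \lim_{\phi\to\pi}\tr\left\{e^{iH_0\delta}I_\phi^\dagger I_\phi e^{-iH_0\delta}\rho\right\}, \quad
 I_\phi \equiv \C T\exp\left\{-i\int_{-\delta}^\delta dt\,G_\phi(t)X_0(t)\right\}.
\end{equation}

We compare $I_\phi$ with the contraction obtained by replacing $X_0(t)$ with $X$. Duhamel's formula,
$\|X_0(t)-X\|\le\Lambda|t|$ and Eq.~(\ref{eq G bound}) give
\begin{equation}
 \left\|I_\phi - \exp\left[-iX\int_{-\delta}^\delta dt\,G_\phi(t)\right]\right\|
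 \le \Lambda\int_{-\delta}^\delta dt\,|t|\,|G_\phi(t)|
 \le \Lambda\left(\frac{\beta\delta}{\phi}+\frac{\delta^2}{2}\right).
\end{equation}
Because $\int_{-\delta}^\delta dt\,\gamma_\phi\to\beta$, it follows that
$\limsup_{\phi\to\pi}\|I_\phi^\dagger I_\phi - e^{-\beta X}\|\le\Lambda(2\beta\delta/\pi+\delta^2)$. Furthermore,
$X\ge0$ implies $\|e^{-\beta X_0(\delta)}-e^{-\beta X}\|\le\beta\Lambda\delta$. Inserting both estimates into
Eq.~(\ref{eq middle}), we find for $\delta\le\beta/3$
\begin{equation}
 \left|r-\tr\{e^{-\beta X}\rho\}\right| \le \beta\Lambda\delta\left(1+\frac{2}{\pi}+\frac{\delta}{\beta}\right)
 \le 2\beta\Lambda\delta.
\end{equation}
Finally, starting the ramp at $-\tau$ instead of $-\infty$ changes $\rho$ in trace norm by at most
\begin{equation}
 2\kappa\int_\tau^\infty dt\,n(t) = -\frac{\beta\kappa}{\pi}\ln\left(1-e^{-2\pi\tau/\beta}\right)
 \le \frac{\beta\kappa}{\pi}\,n(\tau).
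\end{equation}
Since $\|e^{-\beta X}\|\le1$, this completes the proof of Eq.~(\ref{eq Zwanzig}).

\section{Derivation of the minimal duration~(\ref{eq lower})}
\label{app lower}

We choose units in which $\beta=\pi$. Below, $C$ and $c$ denote positive constants that depend at most on $\kappa$.
Take a qubit with $H_S(\lambda_0)=0$ and $X = \kappa(1+\sigma_x)/2$. Let the bath be a single spin with $H_B=0$ and
$V_{SB} = \omega\,\sigma_z\otimes\sigma_z/2$, where $\omega\in\mathbb R$ is unknown. If $P_s$ projects onto
$\sigma_z\otimes\sigma_z = s = \pm1$, then
\begin{equation}
 \pi_0 = \sum_{s=\pm1}\frac{e^{-s\pi\omega/2}}{2\cosh(\pi\omega/2)}\frac{P_s}{2}, \quad
 r = e^{-\pi\kappa/2}\,\frac{\cosh(\pi\sqrt{\omega^2+\kappa^2}/2)}{\cosh(\pi\omega/2)}.
\end{equation}
Let $f_s(\omega)$ be the mean output of the protocol for the initial state $P_s/2$. Equation~(\ref{eq task}) requires
for all real $\omega$
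\begin{equation}\label{eq bias}
 \left|\sum_s e^{-s\pi\omega/2}f_s(\omega)
 - 2e^{-\pi\kappa/2}\cosh\left(\frac{\pi}{2}\sqrt{\omega^2+\kappa^2}\right)\right|
 \le \epsilon\sum_s e^{-s\pi\omega/2}.
\end{equation}
In the interaction picture of the control, $V_{SB}$ is a bounded perturbation. The joint propagator $\C U(\omega)$ of
system, bath and apparatus is therefore entire in $\omega$, with $\|\C U(\omega)\|\le e^{\tau|\mathrm{Im}\,\omega|/2}$.
Consequently, $f_s$, which is an expectation value of $\C U(\bar\omega)^\dagger Y\C U(\omega)$, is entire with
$|f_s(\omega)|\le Me^{\tau|\mathrm{Im}\,\omega|}$. By the Paley--Wiener--Schwartz theorem~\cite{Hormander}, the
Fourier transform of $f_s$ is supported in $[-\tau,\tau]$.

We now integrate Eq.~(\ref{eq bias}) against a test function that is small where the protocol can probe it. For
$L\ge1$ and $R = \sinh(\tau+2)$, define on the strip $|\mathrm{Im}\,z|\le\pi/2$
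\begin{equation}
 h(z) = \frac{1+u^2}{(1+u)^3}\exp\left(\frac{2L}{\pi}\arctan u\right), \quad u = \frac{\cosh z}{R}.
\end{equation}
Here $\mathrm{Re}\,u\ge0$, so that $0\le\mathrm{Re}\arctan u\le\pi/2$ and $|1+u^2|\le|1+u|^2$. The function $h$ is
even, holomorphic inside the strip, continuous up to its boundary, and decays exponentially for
$|\mathrm{Re}\,z|\to\infty$. We need two further properties.

First, on the imaginary axis $u = \cos(y)/R\in[0,1]$. There the prefactor is at least $1/4$, and
$\arctan u\ge\pi u/4$. Thus,
\begin{equation}\label{eq center}
 h(iy)>0 \text{ for } |y|\le\frac{\pi}{2}, \qquad h(iy)\ge\frac{1}{4}e^{L/4R} \text{ for } |y|\le\frac{\pi}{3}.
\end{equation}

Second, consider the boundary values $h_s(t)\equiv h(t-is\pi/2)$, for which $u = -is\sinh(t)/R$. The real part of
$\arctan u$ equals $0$ for $|t|<\tau+2$ and $\pi/2$ for $|t|>\tau+2$. When we differentiate, the factor $1+u^2$
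cancels the poles of the derivative of $\arctan u$. Using also $|du/dt|\le\sqrt2\,|1+u|$, we see that $h_s$ is
Lipschitz continuous with
\begin{equation}\label{eq boundary}
 |h_s(t)| + |h_s'(t)| \le \frac{CL\,e^{L\theta(|t|-\tau-2)}}{\sqrt{1+\sinh^2(t)/R^2}}, \quad\text{where}\quad
 \int_{-\infty}^\infty\frac{dt}{1+\sinh^2(t)/R^2} \le C(1+\tau).
\end{equation}

Our test function is $\nu(\omega) = (2\pi)^{-1}\int dt\,h(t)e^{i\omega t}$. Shifting the contour shows that
$\nu_s(\omega)\equiv\nu(\omega)e^{-s\pi\omega/2}$ is the same transform of $h_s$. Let $\tilde\nu_s$ be the transform
of $\chi h_s$, where $\chi(t)$ equals one for $|t|\le\tau+1$, vanishes for $|t|\ge\tau+2$, and is linear in between.
By the Cauchy--Schwarz inequality and Plancherel's theorem, the $L^1$ norm of the transform of a function $F$ is at
most $C(\|F\|_2+\|F'\|_2)$. Equation~(\ref{eq boundary}) therefore gives
\begin{equation}
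 \|\nu_s\|_1 \le CL\sqrt{1+\tau}\,e^L, \quad \|\tilde\nu_s\|_1 \le CL\sqrt{1+\tau}.
\end{equation}
Since $(1-\chi)h_s$ vanishes on a neighborhood of $[-\tau,\tau]$, we have
$\int d\omega\,\nu_sf_s = \int d\omega\,\tilde\nu_sf_s$, whose modulus is at most $M\|\tilde\nu_s\|_1$. Integrating
Eq.~(\ref{eq bias}) against $\nu$ thus yields
\begin{equation}\label{eq integrated}
 \left|\int d\omega\,\nu(\omega)\cosh\left(\frac{\pi}{2}\sqrt{\omega^2+\kappa^2}\right)\right|
 \le CL\sqrt{1+\tau}\left(M+\epsilon e^L\right).
\end{equation}

To bound the left hand side from below, we use the standard representation
\begin{equation}
 \cosh\left(b\sqrt{\omega^2+\kappa^2}\right) = \cosh(b\omega)
 + \frac{b\kappa}{2}\int_{-b}^b dy\,\frac{I_1(\kappa\sqrt{b^2-y^2})}{\sqrt{b^2-y^2}}\,e^{\omega y}
\end{equation}
with $b=\pi/2$. The modified Bessel function obeys $I_1(x)\ge x/2$, so the kernel multiplying $e^{\omega y}$ is at
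least $b\kappa^2/4$. Fourier inversion gives $\int d\omega\,\nu(\omega)e^{\omega y} = h(iy)$ for $|y|\le\pi/2$. By
Eq.~(\ref{eq center}), the left hand side of Eq.~(\ref{eq integrated}) is therefore at least $c\,e^{L/4R}$. We
conclude that, for all $L\ge1$,
\begin{equation}\label{eq tradeoff}
 \exp\left[\frac{L}{4\sinh(\tau+2)}\right] \le CL\sqrt{1+\tau}\left(M+\epsilon e^L\right).
\end{equation}
For $\epsilon=0$ and finite $\tau$, this fails as $L\to\infty$, which excludes an exact protocol. For small
$\epsilon>0$, choose $L=\ln(1/\epsilon)$. Either $\tau\ge\ln L$, or the logarithm of the right hand side is
$O(\ln L)$ at fixed $M$. In both cases, $\tau\ge\ln L-\ln\ln L-O(1)$. Restoring the unit of time $\beta/\pi$ gives
Eq.~(\ref{eq lower}).

\end{widetext}

\end{document}
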